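\documentclass[11pt]{article}
\usepackage[margin=1.1in,a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\sP}{\mathscr P}
\newcommand{\Pb}{\mathscr P_2^{bc}(\mathbb R^d)}
\newcommand{\sK}{\mathscr K}
\newcommand{\sA}{\mathscr A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cD}{\mathcal D}
\newcommand{\law}{\operatorname{law}}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{defn}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{propn}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\title{A Converse to McCann's Convexity Theorem\\ on the $2$-Wasserstein Space}
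\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In dimension $d\ge2$, we characterise all geodesically convex functions of a bounded, compactly supported probability density $\rho$ which are lower semicontinuous and locally bounded. Such a function is a continuous function of the joint law of the position $x$ and the spacing $\rho(x)^{-1/d}$ of a particle. It is non-increasing in the spacing, and it is convex whenever positions and spacings move linearly subject to a volume constraint. These conditions are also sufficient, so the mechanism behind McCann's examples is the only one in this class. We show that the volume constraint cannot be removed, and we list explicitly the functions which are bounded above under every density bound.
\end{abstract}

\section{Introduction}
\subsection{Admissible Lines and Main Result.}
McCann \cite{McCann} found three families of geodesically convex functions on the $2$-Wasserstein space $(\sP_2(\R^d),W_2)$: the potential, interaction and internal energies. They are the principal examples in the theory of gradient flows \cite{AGS}, and Villani \cite[Open Problem 5.17]{Villani} asked what other examples there are. On the circle, Carrillo and Slep\v cev \cite{CS} found some which involve the derivative of the density.

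For continuous functions and $d\ge2$, the answer is known. Parker \cite{Parker} proved that a differentiable, geodesically convex function is convex along every \emph{acceleration-free} curve $t\mapsto\law((1-t)X_0+tX_1)$, whether or not the coupling $(X_0,X_1)$ is optimal. Independently, Cavagnari, Savar\'e and Sodini \cite[Theorem 9.1]{CSS} proved this for continuous functions when $d\geq2$. These results leave out the entropy and the other internal energies, which are not convex along such curves and cannot be approximated by functions that are \cite{DFN}. This manuscript gives a characterisation which includes all three of McCann's families.

Let $\Pb$ be the set of probability measures with a bounded density and compact support. Let $\sK_{M,R}$ be the subset of those with density at most $M$ and support in $[-R,R]^d$. We call $F\colon\Pb\to\R$ \emph{tame} if it is lower semicontinuous and bounded above on each $\sK_{M,R}$. Continuous functions on $\sP_2(\R^d)$ are tame. So are $\|\rho\|_\infty$, the energies $\int U(\rho)\,dx$ with $U$ convex and continuous on $[0,\infty)$ and $U(0)=0$, and sums of these.

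For $\mu=\rho\,dx$ we call $s_\mu:=\rho^{-1/d}$ the \emph{spacing}. McCann's argument rests on the fact that, along a geodesic $\mu_t=\law(X_t)$,
\begin{equation}\label{eq:mccann}
s_{\mu_t}(X_t)\ge(1-t)s_{\mu_0}(X_0)+t\,s_{\mu_1}(X_1).
\end{equation}
We treat the spacing as an additional coordinate of each particle. A \emph{state} is a pair of random variables $(X,S)$ with values in $\R^d\times(0,\infty)$ such that $X$ and $1/S$ are bounded and
\begin{equation}\label{eq:volume}
\E[S^d\one_A(X)]\le|A|\qquad\text{for all Borel sets }A\subset\R^d.
\end{equation}
One may think of $S^d$ as the volume occupied per unit mass, so that \eqref{eq:volume} forbids overfilling any region. If $X$ has law $\mu\in\Pb$, then $(X,s_\mu(X))$ is a state.

Let $\sA$ be the set of laws of states, and write functions $\Phi\colon\sA\to\R$ as $\Phi(X,S)$. We call $\Phi$ \emph{non-increasing} if $\Phi(X,S')\le\Phi(X,S)$ for all states with $S\le S'$. We call it \emph{continuous} if $\Phi(X_n,S_n)\to\Phi(X,S)$ whenever $X_n-X\to0$ and $S_n/S\to1$ uniformly. An \emph{admissible line} is a family $(X_t,S_t)$ which is affine in $t$ and is a state for every $t$ in a compact interval. Finally, $\Phi$ is \emph{$\lambda$-convex along admissible lines} if $t\mapsto\Phi(X_t,S_t)-\frac\lambda2\E|X_t|^2$ is convex for every such line.

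\begin{theorem}\label{thm:main}
Let $d\ge2$, let $\lambda\in\R$ and let $F\colon\Pb\to\R$ be tame. The following statements are equivalent.
\begin{enumerate}
\item $F$ is $\lambda$-geodesically convex.
\item There is a non-increasing function $\Phi\colon\sA\to\R$, $\lambda$-convex along admissible lines, such that
\begin{equation}\label{eq:rep}
F(\mu)=\Phi(X,s_\mu(X))\qquad\text{whenever }\law(X)=\mu\in\Pb.
\end{equation}
\end{enumerate}
When these hold, $\Phi$ may be chosen continuous, and it is then unique.
\end{theorem}

The second statement makes no reference to optimal transport. That it implies the first is McCann's argument; our contribution is the converse. McCann's three families correspond to
\[
\Phi=\E\,V(X),\qquad\Phi=\E\,W(X-\bar X),\qquad\Phi=\E[S^dU(S^{-d})],
\]
where $\bar X$ is an independent copy of $X$. His condition on $U$ says exactly that $s\mapsto s^dU(s^{-d})$ is convex and non-increasing. Example \ref{ex} shows that the restriction to admissible lines is necessary: there are geodesically convex functions which owe their convexity to the constraint \eqref{eq:volume}.

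\subsection{Strategy of Proof - Theorem \ref{thm:main}.}
The proofs in \cite{Parker,CSS} use discrete measures, whose particles rarely collide. Here $F$ is defined only on densities, and two clouds of positive volume collide throughout the time in which they cross.

We first show that $F$ does not detect the fine arrangement of a density (Theorem \ref{thm:cont} below). This defines $\Phi$, and it allows us to choose the fine arrangement to suit a given line. We then approximate the line by one with finitely many velocities. Two clouds with velocities $v_1$ and $v_2$ can be placed in alternating thin layers parallel to $v_1-v_2$, after which they slide past each other without contact. Lemma \ref{lem:lam} shows that this is compatible with the volume occupied by all the other clouds, so the collisions can be removed one pair at a time. Once none remain, Lemma \ref{lem:base} realises the motion, for a short time, by a geodesic made of small dilating cubes.

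\subsection{Continuity and an Explicit Classification.}
The first step is a regularity theorem: geodesic convexity improves lower semicontinuity to H\"older continuity in position and spacing.

\begin{theorem}\label{thm:cont}
Let $d\ge2$ and let $F$ be tame and $\lambda$-geodesically convex. For all $M,R$ there is a constant $C$ with the following property. If $\eps>0$ and $\mu,\nu\in\sK_{M,R}$ admit a coupling $(X,Y)$ with $|X-Y|\le\eps$ and $s_\nu(Y)\ge(1-\eps)s_\mu(X)$ almost surely, then
\[
F(\nu)\le F(\mu)+C\sqrt\eps.
\]
\end{theorem}

When the upper bound on $F$ does not depend on $R$, the position disappears and the classification becomes a formula. Let $s_\mu^*\colon(0,1)\to(0,\infty)$ be the non-decreasing quantile function of $s_\mu$ under $\mu$.

\begin{theorem}\label{thm:internal}
Let $d\ge2$ and let $F$ be tame. The following statements are equivalent.
\begin{enumerate}
\item $F$ is geodesically convex and is bounded above on $\bigcup_R\sK_{M,R}$ for every $M$.
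\item There are real numbers $c_\alpha$ and non-negative, non-increasing functions $g_\alpha\in L^{d/(d-1)}(0,1)$ such that
\[
F(\mu)=\sup_\alpha\Big\{c_\alpha-\int_0^1g_\alpha(m)s_\mu^*(m)\,dm\Big\}\qquad\text{for all }\mu\in\Pb.
\]
\end{enumerate}
\end{theorem}

Theorem \ref{thm:main} also shows that no internal energy can compensate for a lack of convexity in a continuous term.

\begin{cor}\label{cor}
Let $d\ge2$. Suppose that $F_0(\mu)$ depends only on $s_\mu^*$ and that $G\colon\sP_2(\R^d)\to\R$ is continuous. If $F_0+G$ is tame and $\lambda$-geodesically convex, then $G$ is $\lambda$-convex along all acceleration-free curves.
\end{cor}

The case $F_0=0$ is the theorem of \cite{Parker,CSS} for $d\ge2$. By \cite[Example 3.9]{Parker}, the corollary fails when $d=1$, and hence so does Theorem \ref{thm:main}.

\subsection{Strategy of Proof - Theorem \ref{thm:cont}.}
A shear is not an optimal map, but it becomes one for a short time after thin gaps are opened between its layers. Consequently $F$ is convex along shears, and a shear of amplitude $a$ changes $F$ by $O(a)$. We then show that any rearrangement inside the cubes of a grid of side $r$ is a limit of compositions of shears with total amplitude $O(r)$. This bound must not depend on the complexity of the rearrangement. We obtain it by routing the rearrangement through its binary digits, whose costs form a geometric series.

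\subsection{A Note.}
Tameness is a real hypothesis of this manuscript. It excludes functions, such as the Fisher information, which are infinite at some bounded density, and we make no claim about them. Nor do we treat measures with unbounded support. Singular measures with compact support are covered by Remark \ref{rem:singular}.

Several tools come from elsewhere. Lemma \ref{lem:benes} is due to Bene\v s \cite{Benes}, and the commutator in Lemma \ref{lem:swap} is the register trick of Ben-Or and Cleve \cite{BC}. Iterated lamination is a standard construction for divergence-free fields (cf.\ \cite{GN}). Approximations of geodesics by countably many droplets appear in the work of Liu, Pego and Slep\v cev \cite{LPS}. The form of Theorem \ref{thm:internal} is that of Kusuoka's representation of law-invariant risk measures \cite{Kusuoka}.

\section{Notation and Preliminaries}
\subsection{Notation.}
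Throughout, $d\ge2$ and $|A|$ is the Lebesgue measure of $A$. We enlarge the probability space whenever we need an independent variable or need to glue two couplings. The set $\sA_{M,R}$ consists of the laws of states with $S^{-d}\le M$ and $X\in[-R,R]^d$. For such a state, \eqref{eq:volume} gives $\E S^d\le(2R)^d$ and $\law(X)\in\sK_{M,R}$.

The set $\sK_{M,R}$ is compact, and on it $W_2$ convergence is narrow convergence. In particular, a tame function is bounded on $\sK_{M,R}$. The letter $C$ denotes constants which, unless stated otherwise, depend only on $d,F,M,R$.

A \emph{grid of side $r$} is a partition of $\R^d$ into the cubes $a+r(m+[0,1)^d)$, $m\in\Z^d$, for a fixed $a\in\R^d$. The dyadic grid $\cD_n$ has $a=0$ and $r=2^{-n}$.

\subsection{Preliminaries.}
The geodesic between two measures in $\Pb$ is unique, and a map is optimal if it is the gradient of a convex function. We recall the following result from \cite{McCann}.

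\begin{lemma}\label{lem:mccann}
Let $(X_0,X_1)$ be the optimal coupling of $\mu_0,\mu_1\in\Pb$, let $X_t=(1-t)X_0+tX_1$ and let $\mu_t=\law(X_t)$. For each $t\in[0,1]$, the measure $\mu_t$ belongs to $\Pb$ and \eqref{eq:mccann} holds almost surely.
\end{lemma}

Indeed, if $\nabla u$ is the optimal map, the Jacobian equation \cite[Theorem 4.4]{McCann} reads $s_{\mu_t}(X_t)=s_{\mu_0}(X_0)\det((1-t)I+t\nabla^2u(X_0))^{1/d}$, and $\det^{1/d}$ is concave on non-negative symmetric matrices.

By uniqueness, $F$ is geodesically convex precisely when $t\mapsto F(\mu_t)$ is convex along every geodesic. It is $\lambda$-geodesically convex precisely when $F(\mu)-\frac\lambda2\int|x|^2d\mu$ is geodesically convex. Subtracting $\frac\lambda2\E|X|^2$ from $\Phi$ in the same way, we may take $\lambda=0$ in all of our proofs.

\begin{lemma}\label{lem:geo}
Let $\mu\in\Pb$. The following curves are, up to a change of time, geodesics in $\Pb$.
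\begin{enumerate}
\item The curve $[-h,h]\ni t\mapsto(id+t\nabla\phi)_\#\mu$, where $\nabla\phi$ is $L$-Lipschitz and $hL\le\frac12$.
\item The curve $[0,\frac12]\ni\kappa\mapsto(P_\kappa)_\#\mu$. Here a grid and a set of indices $j$ are fixed, $c(x)$ is the centre of the cube containing $x$, and $P_\kappa$ replaces each chosen coordinate $x_j$ by $(1-\kappa)x_j+\kappa c_j(x)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The function $u=\frac12|x|^2-h\phi$ satisfies $\frac12I\le\nabla^2u\le\frac32I$, so its Legendre transform satisfies $\nabla^2u^*\ge\frac23I$. Hence $(id+h\nabla\phi)\circ(id-h\nabla\phi)^{-1}=2\nabla u^*-id$ is the gradient of a convex function. For the second curve, $P_\kappa=(1-2\kappa)id+2\kappa P_{1/2}$, and $P_{1/2}$ acts by a non-decreasing function on each coordinate separately.
\end{proof}

\begin{remark}\label{rem:singular}
Let $F\colon\sP_2(\R^d)\to(-\infty,\infty]$ be lower semicontinuous and $\lambda$-geodesically convex, with a tame restriction to $\Pb$. Let $\mu$ have compact support and let $\mu_t$ be the geodesic from $\mu$ to the uniform measure on $[0,1]^d$. For $t>0$, the Jacobian equation shows that $\mu_t$ has density at most $t^{-d}$. Convexity and lower semicontinuity give $F(\mu)=\lim_{t\to0}F(\mu_t)$. Thus the function $\Phi$ of Theorem \ref{thm:main} determines $F$ at every compactly supported measure.
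\end{remark}

\section{Continuity Under Rearrangement}
In this section we construct $\Phi$ and prove Theorem \ref{thm:cont}. We assume throughout that $F$ is tame and geodesically convex.

\subsection{Shears and Swaps.}
\begin{defn}
A \emph{shear} is a map $\Sigma(x)=x+g(x)e_k$, where $g$ is bounded, independent of $x_k$ and constant on the cubes of some grid. Its \emph{amplitude} is $\|g\|_\infty$.

Let $B$ be a finite union of cubes of a grid of side $\ell$, and let $z\in\ell\Z e_k$ satisfy $B\cap(B-z)=\varnothing$. The map which equals $id-z$ on $B$, $id+z$ on $B-z$ and $id$ elsewhere is called a \emph{swap} with vector $z$.
\end{defn}
Shears and swaps are bijections which preserve Lebesgue measure.

\begin{lemma}\label{lem:shear}
Let $\Sigma=id+ge_k$ be a shear and let $\mu\in\sK_{M,R}$. The function $t\mapsto F((id+tge_k)_\#\mu)$ is convex on $\R$. If $\|g\|_\infty\le1$, then $F(\Sigma_\#\mu)\le F(\mu)+C\|g\|_\infty$.
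\end{lemma}
\begin{proof}
Write $\mu_t=(id+tge_k)_\#\mu$. Let $P_\kappa$ be the map of Lemma \ref{lem:geo} for the grid of $g$ and the indices $j\ne k$, and put $\mu_t^\kappa=(P_\kappa)_\#\mu_t$. Since $\kappa\mapsto\mu_t^\kappa$ is a geodesic, convexity and lower semicontinuity give $F(\mu_t^\kappa)\to F(\mu_t)$ as $\kappa\to0$.

Fix $\kappa>0$. The map $P_\kappa$ commutes with $id+tge_k$, so $\mu^\kappa_{t+\tau}=(id+\tau ge_k)_\#\mu_t^\kappa$. The measure $\mu_t^\kappa$ is supported in finitely many tubes parallel to $e_k$. These are at positive distance from each other, and $g$ is constant on each. Therefore $ge_k=\nabla\phi$ on the support of $\mu_t^\kappa$ for some $\phi\in C_c^\infty(\R^d)$. By Lemma \ref{lem:geo}, $\tau\mapsto\mu^\kappa_{t+\tau}$ is a geodesic for $|\tau|$ small. Hence $t\mapsto F(\mu_t^\kappa)$ is locally convex, and so convex. Letting $\kappa\to0$ proves the first claim.

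If $0<a:=\|g\|_\infty\le1$, then $\mu_{1/a}\in\sK_{M,R+1}$ and $F(\mu_1)-F(\mu_0)\le a(F(\mu_{1/a})-F(\mu_0))\le Ca$.
\end{proof}

\begin{lemma}\label{lem:swap}
Every swap $T$ with vector $z$ is the almost everywhere limit of compositions of shears whose amplitudes sum to $4|z|+o(1)$.
\end{lemma}
\begin{proof}
Place the origin at a vertex of the grid, fix an index $j\ne k$, and let $n$ be the number of cubes in $B$. Let $\delta=\ell/N$ with $N$ a large integer, and define two binary digits by
\[
w(x)=\lfloor x_j/\delta\rfloor\bmod2,\qquad w'(x)=\lfloor x_k/\delta\rfloor\bmod2.
\]
We follow a point whose distance from the faces of the grid exceeds $8n\delta$. It will undergo at most $8n$ shears of amplitude $\delta$, so none of these moves it to another cube.

Write a cube of $B$ as $\{x_j\in I,\ \hat x\in J\}$, where $\hat x$ denotes the coordinates other than $x_j$. Consider the shears
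\[
A_1(x)=x+\delta\one_I(x_j)e_k,\qquad A_2(x)=x+\delta\one_J(\hat x)w'(x)e_j.
\]
Applying $A_1,A_2,A_1,A_2$ in turn restores $w'$, and it changes $w$ by
\[
\one_J(w'+\one_I)+\one_Jw'=\one_I\one_J\pmod2.
\]
Doing this for each cube of $B$ gives a composition $\Theta$ of $4n$ shears which changes the digit $w$ exactly when the point is in $B$.

For $i\in\{0,1\}$, let $\Sigma_i(x)=x+\one_{\{w(x)=i\}}z$. This is a shear of amplitude $|z|$, and so is its inverse. Record a point by the pair $(q,w)$ formed by its cube and its digit. The map $E_i=\Sigma_i^{-1}\Theta\Sigma_i$ exchanges $(q-z,i)$ with $(q,1-i)$ for each cube $q\subset B$, and it fixes all other pairs. Since $B\cap(B-z)=\varnothing$, the map $E_0E_1$ exchanges $q-z$ with $q$ for both values of the digit. The position within a cube changes by at most $8n\delta$, so $|E_0E_1-T|\le8n\delta$ at the points considered. The amplitudes sum to at most $4|z|+8n\delta$, and we let $N\to\infty$.
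\end{proof}

\begin{lemma}[Bene\v s]\label{lem:benes}
Every permutation $\pi$ of $\{0,1\}^m$ is a composition of $2m-1$ permutations which alter, respectively, only the digit in position $1,2,\dots,m,\dots,2,1$.
\end{lemma}
\begin{proof}
The case $m=1$ is trivial. For $m>1$, let $p'$ denote $p$ without its first digit. Form a bipartite multigraph on two copies of $\{0,1\}^{m-1}$ with one edge from $p'$ to $\pi(p)'$ for each $p$. Every vertex has degree two, so the graph is a union of even cycles. We may therefore give the edges colours $c(p)\in\{0,1\}$ which differ at each vertex. Then $\pi$ factors into three permutations,
\[
p\mapsto(c(p),p')\mapsto(c(p),\pi(p)')\mapsto\pi(p).
\]
The outer two alter only the first digit. The middle one preserves it, and we apply induction to its two halves simultaneously.
\end{proof}

\begin{propn}\label{prop:cell}
Let $\cG$ be a grid of side $r\le1$, and let $\mu,\nu\in\sK_{M,R}$ have densities which are equimeasurable on every cube of $\cG$. Then $|F(\mu)-F(\nu)|\le Cr$. If $F$ is invariant under all shears, then $F(\mu)=F(\nu)$, with no restriction on $r$.
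\end{propn}
\begin{proof}
Let $T$ be a swap with $|z|\le\frac12$ and let $\mu'\in\sK_{M,R+1}$. When we apply the shears of Lemma \ref{lem:swap} to $\mu'$, with $\delta$ small, all intermediate measures lie in $\sK_{M,R+4}$. Lemma \ref{lem:shear} and lower semicontinuity give
\begin{equation}\label{eq:swap}
F(T_\#\mu')\le F(\mu')+C|z|.
\end{equation}

Divide each cube of $\cG$ which meets $[-R,R]^d$ into $2^{nd}$ equal subcubes, labelled by $n$ binary digits for each coordinate. Let $\pi$ permute the subcubes of each cube by translations. A permutation which alters only the $i$-th digit of the $k$-th coordinate is a swap with vector $2^{-i}re_k$. Applying Lemma \ref{lem:benes} in all cubes simultaneously, we write $\pi$ as a composition of swaps in which each of these vectors occurs at most twice. Their lengths sum to at most $2dr$. By \eqref{eq:swap},
\[
F(\pi_\#\mu)\le F(\mu)+Cr,
\]
where $C$ does not depend on $n$.

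Let $\rho,\eta$ be the densities of $\mu,\nu$, and let $\rho_n,\eta_n$ be their averages over the subcubes. In each cube, let $\pi_n$ match the subcubes ordered by $\rho_n$ with the subcubes ordered by $\eta_n$. Monotone rearrangement is a contraction in $L^1$, and $\rho$ and $\eta$ have the same rearrangement in each cube. Hence
\[
\|\rho_n\circ\pi_n^{-1}-\eta_n\|_{L^1}\le\|\rho_n-\rho\|_{L^1}+\|\eta_n-\eta\|_{L^1}\to0.
\]
It follows that $(\pi_n)_\#\mu\to\nu$, and so $F(\nu)\le F(\mu)+Cr$. The reverse inequality holds by symmetry. If $F$ is invariant under shears, then \eqref{eq:swap} holds with $C=0$ for every $z$, and the same argument applies for every $r$.
\end{proof}

\subsection{Construction of $\Phi$ and Proof of Theorem \ref{thm:cont}.}
\begin{defn}
Let $\cG$ be a grid and let $X$ and $1/S$ be bounded. A measure $\mu\in\Pb$ is a \emph{$\cG$-realisation} of $(X,S)$ if there is a variable $Y$ with law $\mu$ such that, almost surely, $Y$ lies in the same cube as $X$ and $s_\mu(Y)=S$.
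\end{defn}
By gluing, $\mu=\rho\,dx$ is a realisation exactly when, for all $Q\in\cG$ and $a>0$,
\[
|\{x\in Q:\rho(x)>a\}|=\E[S^d\one_{\{S^{-d}>a\}}\one_Q(X)].
\]
Thus a realisation exists as soon as $\E[S^d\one_Q(X)]\le|Q|$ for all $Q\in\cG$. Any two realisations of the same pair satisfy the equimeasurability hypothesis of Proposition \ref{prop:cell}.

Let $(X,S)$ be a state in $\sA_{M,R}$, and for each $n\ge0$ let $\mu_n\in\sK_{M,R+1}$ be a $\cD_n$-realisation. For $m\ge n$, the measure $\mu_m$ is also a $\cD_n$-realisation. By Proposition \ref{prop:cell}, the limit
\begin{equation}\label{eq:Phi}
\Phi(X,S):=\lim_{n\to\infty}F(\mu_n)
\end{equation}
exists, depends only on the law of $(X,S)$, is bounded on $\sA_{M,R}$, and satisfies
\begin{equation}\label{eq:rate}
|\Phi(X,S)-F(\mu_n)|\le C2^{-n}.
\end{equation}
Since $\mu$ is a realisation of $(X,s_\mu(X))$ for every grid, \eqref{eq:rep} holds.

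\begin{propn}\label{prop:Phi}
The function $\Phi$ is non-increasing. If $\eps>0$ and two states in $\sA_{M,R}$ satisfy $|X-X'|\le\eps$ and $S'\ge(1-\eps)S$, then
\begin{equation}\label{eq:holder}
\Phi(X',S')\le\Phi(X,S)+C\sqrt\eps.
\end{equation}
In particular, $\Phi$ is continuous.
\end{propn}
\begin{proof}
\emph{Monotonicity.} Since $\mu_n\to\law(X)$ in \eqref{eq:Phi}, lower semicontinuity gives $F(\law X)\le\Phi(X,S)$ for every state. Let $(X,S)$ and $(X,S')$ be states with $S\le S'$. Let $\mu_n'$ be a $\cD_n$-realisation of $(X,S')$, with associated variable $Y$. Since $S\le s_{\mu_n'}(Y)$, the pair $(Y,S)$ is a state, and it has the same $\cD_n$-realisations as $(X,S)$. By \eqref{eq:rate},
\[
F(\mu_n')\le\Phi(Y,S)\le\Phi(X,S)+C2^{-n}.
\]
Letting $n\to\infty$ gives $\Phi(X,S')\le\Phi(X,S)$.

\emph{Change of spacing.} Let $0\le\kappa\le\frac12$, and let $P_\kappa$ be the map of Lemma \ref{lem:geo} for the grid $\cD_n$ and all $d$ indices. If $\mu_n$ realises $(X,S)$, then $(P_\kappa)_\#\mu_n$ realises $(X,(1-\kappa)S)$. These measures form a geodesic in $\sK_{2^dM,R+1}$, so $F((P_\kappa)_\#\mu_n)\le F(\mu_n)+C\kappa$. Consequently,
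\begin{equation}\label{eq:shrink}
0\le\Phi(X,(1-\kappa)S)-\Phi(X,S)\le C\kappa.
\end{equation}

\emph{Change of position.} Since $\Phi$ is bounded on $\sA_{M,R}$, we may assume that $\eps\le\frac1{16}$. Suppose first that $S'=S$, and choose $r=2^{-n}\in[\sqrt\eps,2\sqrt\eps)$. There are $2^d$ grids $\cG_1,\dots,\cG_{2^d}$ of side $2r$ which are refined by $\cD_n$. As $|X-X'|<r$, the points $X$ and $X'$ share a cube in at least one of them. Let $K$ be the index of the first such grid. For $0\le k\le2^d$, put $X^k=X'$ if $K\le k$ and $X^k=X$ otherwise.

Since $|X^k-X|\le\eps$, the constraint \eqref{eq:volume} for $(X,S)$ gives
\[
\E[S^d\one_Q(X^k)]\le(r+2\eps)^d\qquad\text{for all }Q\in\cD_n.
\]
Define $\kappa\le2\sqrt\eps$ by $1-\kappa=r/(r+2\eps)$. Then $(X^k,(1-\kappa)S)$ has a $\cD_n$-realisation $\mu^k$. The variables $X^{k-1}$ and $X^k$ always share a cube of $\cG_k$, so $\mu^{k-1}$ and $\mu^k$ are $\cG_k$-realisations of the same pair. Proposition \ref{prop:cell} gives $|F(\mu^0)-F(\mu^{2^d})|\le Cr$. Together with \eqref{eq:rate} and \eqref{eq:shrink}, this yields
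\[
|\Phi(X,S)-\Phi(X',S)|\le C(r+\kappa)\le C\sqrt\eps.
\]

For general $S'$, monotonicity, the last estimate and \eqref{eq:shrink} give in turn
\[
\Phi(X',S')\le\Phi(X',(1-\eps)S)\le\Phi(X,(1-\eps)S)+C\sqrt\eps\le\Phi(X,S)+C\sqrt\eps.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cont}]
Apply \eqref{eq:holder} to the states $(X,s_\mu(X))$ and $(Y,s_\nu(Y))$.
\end{proof}

\section{Convexity Along Admissible Lines}
In this section we prove Theorem \ref{thm:main} and Corollary \ref{cor}, and then show that the volume constraint cannot be removed. In the first subsection, $F$ is tame and geodesically convex, and $\Phi$ is given by \eqref{eq:Phi}.

\subsection{Removing Collisions.}
Write an admissible line as $X_t=X+tV$, $S_t=S+tW$, with $t$ in a compact interval $I$. We say that a sequence of lines converges if $X_t^n-X_t\to0$ and $S_t^n/S_t\to1$ uniformly, both on $I$ and on the probability space. By Proposition \ref{prop:Phi}, convexity of $\Phi$ along lines passes to such limits.

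\begin{defn}
An admissible line is \emph{simple} if $V$ takes finitely many values $v_1,\dots,v_m$ and there is a constant $\Lambda$ with $|W|\le\Lambda S_t$ for all $t\in I$.

A pair $\{i,j\}$ with $i\neq j$ is \emph{separated} if the supports of $X_t$ on $\{V=v_i\}$ and on $\{V=v_j\}$ are at a distance bounded below by a positive constant, for all $t\in I$.

The \emph{volume fraction} $\theta_i(t,\cdot)$ is the density of the measure $A\mapsto\E[S_t^d\one_{\{V=v_i\}}\one_A(X_t)]$. A simple line is \emph{smooth} if each $\theta_i$ is continuous on $I\times\R^d$ and $\sum_i\theta_i\le1-\kappa$ for some $\kappa>0$.
\end{defn}

The condition on $W$ means that the ratio of the values of $S_t$ at the two ends of $I$ is bounded above and below. It makes $t\mapsto\Phi(X_t,S_t)$ continuous on $I$. To prove convexity along a simple line, it therefore suffices to do so near each interior time, which we may translate to $t=0$. Note also that a separated pair remains separated in all sufficiently close lines with the same $V$.

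\begin{lemma}\label{lem:smooth}
Every admissible line with $|W|\le\Lambda S_t$ is a limit of simple lines. Every simple line is a limit of smooth lines with the same $V$.
\end{lemma}
\begin{proof}
Let $U$ be an independent variable with a smooth, compactly supported density, and let $\chi_\eps$ be the density of $\eps U$. Let $V'$ be a finitely valued function of $V$, and consider the line $(X+tV'+\eps U,(1-\eps)S_t)$. Its volume fractions are
\[
\theta_i(t,x)=(1-\eps)^d\,\E[S_t^d\one_{\{V'=v_i\}}\chi_\eps(x-X-tV')].
\]
They are continuous by dominated convergence. By \eqref{eq:volume},
\[
\sum_i\theta_i(t,x)\le(1-\eps)^d\big(1+|t|\operatorname{Lip}(\chi_\eps)\|V-V'\|_\infty\E S_t^d\big).
\]
The right-hand side is uniformly less than one if $\|V-V'\|_\infty$ is small enough in terms of $\eps$. If the line is simple, we take $V'=V$. Now let $\eps\to0$.
\end{proof}

\begin{lemma}\label{lem:base}
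The function $\Phi$ is convex along every simple line in which all pairs are separated.
\end{lemma}
\begin{proof}
Multiply $S_t$ by a number $\beta<1$, and round its values at the two ends of $I$ down to integer powers of $1+\eps$. The resulting lines are simple and converge to the given one as $\beta\to1$ and $\eps\to0$. We may therefore assume that $(S,W)$ takes countably many values and that $\E[S_t^d\one_A(X_t)]\le\beta^d|A|$ for all $A$ and $t$. We prove convexity near an interior time $t=0$.

By separation, there are $b>0$ and $\phi_0\in C_c^\infty(\R^d)$ such that $\nabla\phi_0=v_i$ within distance $b$ of the support of $X$ on $\{V=v_i\}$, for each $i$. Fix also $\psi\in C_c^\infty((-\frac12,\frac12)^d)$ with $\psi(x)=\frac12|x|^2$ on a neighbourhood of $[-\frac\beta2,\frac\beta2]^d$.

Take a grid of side $\ell<b/\sqrt d$. Partition the probability space into countably many events $\Omega_j$ of positive probability on which $V$ is constant, $X$ lies in a single cube $Q_j$, and $S_t=s_j(1+t\alpha_j)$ for constants $s_j$ and $\alpha_j$. Then $|\alpha_j|\le\Lambda$. For every cube $Q$,
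\[
\sum_{j:\,Q_j=Q}\PP(\Omega_j)s_j^d\le\beta^d|Q|.
\]
Hence there are disjoint open boxes $B_j\subset Q_j$ with $|B_j|=\beta^{-d}\PP(\Omega_j)s_j^d$. Exhaust each $B_j$, up to a null set, by countably many disjoint open cubes $q$ with centres $c_q$ and sides $r_q$. Let $q^\beta$ be the concentric cube of side $\beta r_q$.

On $\Omega_j$, let $Y$ be uniformly distributed on $\bigcup_{q\subset B_j}q^\beta$. This set has volume $\PP(\Omega_j)s_j^d$, so $\mu:=\law(Y)$ has density $s_j^{-d}$ there. Define
\[
\phi(x)=\phi_0(x)+\sum_j\sum_{q\subset B_j}\alpha_jr_q^2\,\psi\Big(\frac{x-c_q}{r_q}\Big).
\]
The terms of the double sum have disjoint supports. Therefore $\nabla\phi$ is Lipschitz with constant $\|\nabla^2\phi_0\|_\infty+\Lambda\|\nabla^2\psi\|_\infty$, which does not depend on $\ell$. By Lemma \ref{lem:geo}, there is $h>0$, independent of $\ell$, such that the laws $\mu_t$ of $Y_t:=Y+t\nabla\phi(Y)$ form a geodesic for $|t|\le h$ and each map $id+t\nabla\phi$ is injective.

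On $\Omega_j\cap\{Y\in q^\beta\}$ we have $\nabla\phi(Y)=V+\alpha_j(Y-c_q)$. Thus $q^\beta$ is translated and dilated by the factor $1+t\alpha_j$, which gives
\[
s_{\mu_t}(Y_t)=S_t,\qquad|Y_t-X_t|\le\sqrt d\,\ell(1+h\Lambda).
\]
It follows that $\Phi(Y_t,S_t)=F(\mu_t)$ is convex on $[-h,h]$, and that it converges to $\Phi(X_t,S_t)$ as $\ell\to0$.
\end{proof}

\begin{lemma}\label{lem:lam}
Consider a smooth line with at least two velocities, and suppose that $0$ is an interior point of $I$. There is $h>0$ such that its restriction to $[-h,h]$ is a limit of simple lines, with the same $V$, in which the pair $\{1,2\}$ is separated.
\end{lemma}
\begin{proof}
Since $d\ge2$, there is a unit vector $n$ with $v_1\cdot n=v_2\cdot n$. The volume fraction available to the first two clouds is
\[
\sigma:=1-\sum_{i\ge3}\theta_i\ge\theta_1+\theta_2+\kappa.
\]
For $i=1,2$, define
\[
a_i(x)=\frac{\theta_i(0,x)+\kappa/4}{\sigma(0,x)}.
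\]
Then $a_i\ge\kappa/4$ and $a_1+a_2\le1-\kappa/2$, while $a_i\sigma-\theta_i=\kappa/4$ at time zero. All of these functions are uniformly continuous. Hence there is $\gamma>0$ with $[-\gamma,\gamma]\subset I$ such that
\begin{equation}\label{eq:room}
\theta_i(t,y)\le a_i(x)\sigma(t,y'),\qquad a_1(x)+a_2(y)\le1-\kappa/4
\end{equation}
whenever $|t|\le\gamma$ and the points $x,y,y'$ are within distance $\gamma$ of each other. Choose $0<h\le\gamma$ with $h\max_i|v_i|\le\gamma/4$.

Let $0<\ell\le\gamma/8$, and let $U$ be independent and uniform on $[0,1]$. On $\{V\notin\{v_1,v_2\}\}$, put $X'=X$. Elsewhere, let $X'$ have the same component orthogonal to $n$ as $X$, and put
\[
X'\cdot n=\ell\Big(\Big\lfloor\frac{X\cdot n}\ell\Big\rfloor+\xi\Big),\qquad
\xi=\begin{cases}a_1(X)U&\text{if }V=v_1,\\ 1-\kappa/8-a_2(X)U&\text{if }V=v_2.\end{cases}
\]
Then $0\le\xi<1$, so $|X'-X|\le\ell$. We study $(X'+tV,S_t)$ for $|t|\le h$.

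\emph{Separation.} Let $y_1$ and $y_2$ be possible positions at time $t$ of particles with velocities $v_1$ and $v_2$. Let $x_1,x_2$ and $\xi_1,\xi_2$ be the corresponding values of $X$ and $\xi$. If $|y_1-y_2|\le\ell$, then $|x_1-x_2|\le3\ell+\gamma/2\le\gamma$, and \eqref{eq:room} gives
\[
\kappa/8\le\xi_2-\xi_1\le1-\kappa/8.
\]
Since $v_1\cdot n=v_2\cdot n$, we have $(y_2-y_1)\cdot n\in\ell(\Z+\xi_2-\xi_1)$. In every case, therefore, $|y_1-y_2|\ge\ell\kappa/8$.

\emph{Admissibility.} Fix $i\in\{1,2\}$. On $\{V=v_i\}$, the law of $X$ weighted by $S_t^d$ has density $\theta_i(t,x+tv_i)$. Let $J(x)$ be the segment through $x$, parallel to $n$, on which $\lfloor x\cdot n/\ell\rfloor$ is constant. Given $X=x$, the variable $X'$ is uniform on a subsegment of $J(x)$ of length $\ell a_i(x)$. The new volume fraction at the point $x'+tv_i$ is thus at most
\[
\int_{J(x')}\frac{\theta_i(t,x+tv_i)}{\ell a_i(x)}\,d\mathcal H^1(x)\le\sigma(t,x'+tv_i),
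\]
by \eqref{eq:room}. By separation, at most one of the first two clouds is present at any point. The total volume fraction is therefore at most $\sigma+\sum_{i\ge3}\theta_i=1$.

Thus $(X'+tV,S_t)$ is a simple line in which $\{1,2\}$ is separated. Since $h$ does not depend on $\ell$, we conclude by letting $\ell\to0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main} and an Example.}
\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that the second statement holds, and let $\mu_t=\law(X_t)$ be a geodesic. Put $S_t=(1-t)s_{\mu_0}(X_0)+ts_{\mu_1}(X_1)$. By Lemma \ref{lem:mccann}, $S_t\le s_{\mu_t}(X_t)$, so $(X_t,S_t)$ is an admissible line and
\[
F(\mu_t)=\Phi(X_t,s_{\mu_t}(X_t))\le\Phi(X_t,S_t)\le(1-t)F(\mu_0)+tF(\mu_1).
\]

Conversely, suppose that $F$ is geodesically convex, and define $\Phi$ by \eqref{eq:Phi}. It satisfies \eqref{eq:rep}, and it is continuous and non-increasing by Proposition \ref{prop:Phi}. Any continuous function satisfying \eqref{eq:rep} is given by \eqref{eq:Phi}, which proves uniqueness.

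We prove convexity along simple lines by induction on the number of pairs which are not separated. If there are none, we use Lemma \ref{lem:base}. Otherwise, by Lemma \ref{lem:smooth}, we may assume that the line is smooth without increasing that number. Label the velocities so that $\{1,2\}$ is not separated; if smoothing has separated all pairs, there is nothing more to prove. By Lemma \ref{lem:lam}, near each interior time the line is a limit of simple lines with fewer non-separated pairs. Hence $\Phi$ is convex near that time, which completes the induction.

Now let $(X_t,S_t)$, $t\in[0,1]$, be any admissible line, and put $f(t)=\Phi(X_t,S_t)$. We have $\min(t,1-t)|S_1-S_0|\le S_t$. By Lemma \ref{lem:smooth}, the restriction of the line to any compact subinterval of $(0,1)$ is a limit of simple lines. So $f$ is convex on $(0,1)$. Finally, $S_t\ge(1-t)S_0$ and $|X_t-X_0|\le t\|X_1-X_0\|_\infty$, so \eqref{eq:holder} gives $\limsup_{t\to0}f(t)\le f(0)$. Likewise $\limsup_{t\to1}f(t)\le f(1)$, and $f$ is convex on $[0,1]$.
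\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
All realisations of a state $(X,S)$ have spacing distributed as $S$. They therefore give the same value to $F_0$, which we denote by $F_0[S]$. By \eqref{eq:Phi}, the function associated with $F_0+G$ is $\Phi(X,S)=F_0[S]+G(\law X)$.

Let $X_0,X_1$ be bounded, let $X_t=(1-t)X_0+tX_1$, and let $U$ be independent and uniform on $[0,1]^d$. The law of $X_t+\eps U$ has density at most $\eps^{-d}$, so $(X_t+\eps U,\eps)$ is an admissible line with constant spacing. By Theorem \ref{thm:main}, $t\mapsto G(\law(X_t+\eps U))$ is convex. We let $\eps\to0$, and then approximate arbitrary $X_0,X_1\in L^2$ by bounded variables.
\end{proof}

One might expect that $\Phi$ always extends to a function which is convex along all lines, admissible or not. The following example shows that it does not.

\begin{example}\label{ex}
Let $d=2$, $Q=[-\frac12,\frac12]^2$ and $H=N\operatorname{dist}(\cdot,Q)^3$, with $N$ so large that $\int(1+H)^{-1}dx\le1.01$. By \eqref{eq:volume} and the Cauchy--Schwarz inequality, every state satisfies $(\E S)^2\le1.01(1+\E H(X))$. In particular,
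\begin{equation}\label{eq:ex}
\E H(X)\le0.01\quad\Longrightarrow\quad\E S\le1.01.
\end{equation}
Put $\bar s=0.95\sqrt2$ and $\delta=0.05\sqrt2$. Let $L\ge1$, to be fixed below, and let $K=20L$. For a random sign $\omega$, jointly distributed with $(X,S)$, put $z=\E[\omega X\cdot e_1]$ and $q=\E H(X-\omega ze_1)$, and define
\begin{align*}
\Phi_\omega(X,S)&=K(\E S-1.2)+L\big(\E[\omega(S-\bar s)]-\delta\big)+\max\{-|z|,\,1000q-10\},\\
\Phi(X,S)&=\sup_\omega\max\{0,\Phi_\omega(X,S)\}-(K+L)\E S.
\end{align*}
The function $\Phi$ is non-increasing. Define $F$ by \eqref{eq:rep}; it is bounded above on each $\sK_{M,R}$. When $S=s_\mu(X)$, the value of $\Phi_\omega$ depends on $\omega$ only through $p(x)=\E[\omega\,|\,X=x]$, and by approximation we may take the supremum over continuous $p\colon\R^2\to[-1,1]$. Then $F$ is a supremum of functions of the form $G(\mu)-\int c\sqrt\rho\,dx$, with $G$ continuous and $c$ continuous and non-negative. These are lower semicontinuous on $\sK_{M,R}$, so $F$ is tame.

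Fix an admissible line and a sign $\omega$. Along the line, $z$ is affine and $q$ is convex. Hence $\Phi_\omega$ is convex near any time at which $z\ne0$ or $q>0.01$. At any other time, \eqref{eq:ex} gives
\[
\Phi_\omega\le-0.19K+(1.01+\bar s)L<0,
\]
so $\max\{0,\Phi_\omega\}$ vanishes nearby. It follows that $\Phi$ is convex along admissible lines. By Theorem \ref{thm:main}, $F$ is geodesically convex.

Now let $\omega_0$ be a fair sign, let $U$ be independent and uniform on $Q$, and consider the line
\[
S=\bar s+\delta\omega_0,\qquad X_t=t\omega_0e_1+SU/\sqrt2,\qquad|t|\le2.
\]
It describes two squares passing through each other. For $|t|\ge1$ they are disjoint, and $S$ is the spacing of $\mu_t=\law(X_t)$. For $\omega=\omega_0$ we have $z=t$ and $q=0$, so $\Phi_{\omega_0}=K(\bar s-1.2)-|t|>0$. Changing $\omega_0$ on an event of probability $a$ lowers the second term of $\Phi_\omega$ by $2L\delta a$. It changes the third by at most $C_Na$, where $C_N$ depends only on $N$. We fix $L\ge C_N/(2\delta)$, so that the supremum is attained at $\omega_0$. Then
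\[
F(\mu_t)=\text{const}-|t|\qquad\text{for }1\le|t|\le2,
\]
and $F(\mu_1)>\frac14F(\mu_{-2})+\frac34F(\mu_2)$. No function satisfying \eqref{eq:rep} can be convex along this line.
\end{example}

\section{Generalised Internal Energies}
It remains to prove Theorem \ref{thm:internal}. For a random variable $S$, let $S^*$ be its non-decreasing quantile function. We use the Hardy--Littlewood identity: if $g$ is non-negative and non-increasing, then $\int_0^1gS^*\,dm$ is the infimum of $\E[PS]$ over all couplings of $S$ with a variable $P$ distributed as $g$.

\begin{proof}[Proof of Theorem \ref{thm:internal}]
Suppose that the second statement holds, and put $\Phi(X,S)=\sup_\alpha\{c_\alpha-\int_0^1g_\alpha S^*\,dm\}$. This is finite, since it is the value of $F$ at any realisation of $(X,S)$. By the Hardy--Littlewood identity, it is a supremum of non-increasing affine functions of $S$. Theorem \ref{thm:main} shows that $F$ is geodesically convex. On $\bigcup_R\sK_{M,R}$, the function $F$ is at most its value at a uniform measure of density $M$.

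Suppose now that the first statement holds. The convex function of $t$ in Lemma \ref{lem:shear} is bounded above on $\R$, so it is constant. Thus $F$ is invariant under shears. Applying Proposition \ref{prop:cell} to a grid with one cube containing both supports, we see that $F(\mu)$ depends only on the law of the spacing.

Let $\mathscr S$ be the convex set of functions in $L^d(0,1)$ with positive essential infimum. For $S\in\mathscr S$, let $\mu_S$ be the image of Lebesgue measure on $(0,1)\times[0,1]^{d-1}$ under the map
\[
(m,x')\mapsto\Big(\int_0^mS(u)^d\,du,\ x'\Big).
\]
Its spacing has the law of $S$. Put $\Psi(S)=F(\mu_S)$. This depends only on the law of $S$, and $\Phi(X,S)=\Psi(S)$ by \eqref{eq:Phi}.

Given $S_0,S_1\in\mathscr S$, let $X$ be independent and uniform on a cube of volume $\max_i\E S_i^d$. Then $(X,(1-t)S_0+tS_1)$ is an admissible line. By Theorem \ref{thm:main}, $\Psi$ is convex and non-increasing.

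Next, let $S_n\to S$ in $L^d$, with $S_n,S\in\mathscr S$ and $S\ge c>0$. The measures $\mu_{\max(S_n,c)}$ converge to $\mu_S$ within a single set $\sK_{M,R}$. Therefore
\[
\Psi(S)\le\liminf_{n\to\infty}\Psi(\max(S_n,c))\le\liminf_{n\to\infty}\Psi(S_n).
\]
Extend $\Psi$ by $+\infty$ to $L^d(0,1)$. The extension is convex, and it is finite and lower semicontinuous at each point of $\mathscr S$. By the Fenchel--Moreau theorem, it agrees on $\mathscr S$ with the supremum of its affine minorants $c_\alpha-\int_0^1P_\alpha S\,dm$, where $P_\alpha\in L^{d/(d-1)}(0,1)$. Since $\Psi$ is non-increasing, each $P_\alpha$ is non-negative.

Let $g_\alpha$ be the non-increasing rearrangement of $P_\alpha$. Taking the supremum of the minorant over all functions with the law of $S$ gives
\[
c_\alpha-\int_0^1P_\alpha S\,dm\le c_\alpha-\int_0^1g_\alpha S^*\,dm\le\Psi(S).
\]
We conclude by taking the supremum over $\alpha$ with $S=s_\mu^*$.
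\end{proof}

\begin{thebibliography}{99}
\bibitem{AGS} L. Ambrosio, N. Gigli and G. Savar\'e, \emph{Gradient Flows in Metric Spaces and in the Space of Probability Measures}, 2nd ed., Birkh\"auser, 2008.
\bibitem{Benes} V. E. Bene\v s, \emph{Mathematical Theory of Connecting Networks and Telephone Traffic}, Academic Press, 1965.
\bibitem{BC} M. Ben-Or and R. Cleve, Computing algebraic formulas using a constant number of registers, \emph{SIAM J. Comput.} 21 (1992), 54--58.
\bibitem{CS} J. A. Carrillo and D. Slep\v cev, Example of a displacement convex functional of first order, \emph{Calc. Var. Partial Differential Equations} 36 (2009), 547--564.
\bibitem{CSS} G. Cavagnari, G. Savar\'e and G. E. Sodini, A Lagrangian approach to totally dissipative evolutions in Wasserstein spaces, arXiv:2305.05211.
\bibitem{DFN} S. Di Marino, S. Farinelli and E. Naldi, On the stability of proximal operators in Wasserstein spaces under different notions of convexity, arXiv:2607.08209.
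\bibitem{GN} A. Garroni and V. Nesi, Rigidity and lack of rigidity for solenoidal matrix fields, \emph{Proc. R. Soc. Lond. A} 460 (2004), 1789--1806.
\bibitem{Kusuoka} S. Kusuoka, On law invariant coherent risk measures, \emph{Adv. Math. Econ.} 3 (2001), 83--95.
\bibitem{LPS} J.-G. Liu, R. L. Pego and D. Slep\v cev, Least action principles for incompressible flows and geodesics between shapes, arXiv:1604.03387.
\bibitem{McCann} R. J. McCann, A convexity principle for interacting gases, \emph{Adv. Math.} 128 (1997), 153--179.
\bibitem{Parker} G. Parker, Some convexity criteria for differentiable functions on the $2$-Wasserstein space, arXiv preprint, June 2023.
\bibitem{Villani} C. Villani, \emph{Topics in Optimal Transportation}, American Mathematical Society, 2003.
\end{thebibliography}
\end{document}
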